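\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{pro}[teor]{Proposition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\parindent 0pc
\parskip 6pt

\title{\textbf{Moser-Trudinger inequality on conformal domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that, on a Riemann surface of finite genus or on an arbitrary open subset of a closed $n$-manifold, the conformal metrics which support the sharp Moser-Trudinger inequality are exactly those dominated by the capacity metric. On surfaces the constant in the estimate grows linearly with the genus, and this rate is optimal. As an application, a Dini condition on the volume of small balls characterizes the sharp inequality on complete manifolds with Ricci curvature bounded below.
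\end{abstract}

\section{Introduction}

Moser's 1971 refinement \cite{M} of Trudinger's embedding states that, on a bounded domain of $\R^n$, $n\ge2$, the integral of $\exp(\alpha_n|u|^{n'})$ is bounded on the set of compactly supported $u$ with $\|\nabla u\|_n\le1$. Here $n'=\frac n{n-1}$, $\omega=|S^{n-1}|$, and $\alpha_n=n\omega^{1/(n-1)}$ is the largest admissible constant. On a Riemannian $n$-manifold $(M,g)$ without boundary, the corresponding inequality is
\begin{equation}\label{MT}
\MT(M,g,W):=\sup_{\int_M(|\nabla u|^n+W|u|^n)dV_g\le1}\ \int_M\Phi(\alpha_n|u|^{n'})\,dV_g<\infty,
\end{equation}
where $\Phi(t)=\sum_{j\ge n-1}t^j/j!$, the potential $W\ge0$ is continuous, and $u$ ranges over the space $\Lip(M)$ of compactly supported Lipschitz functions. The choice $W=0$ gives the classical inequality, and then we write $\MT(M,g)$. A positive constant $W$ gives the form studied by Ruf \cite{R}.

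Mancini and Sandeep \cite{MS} proved that a conformal metric $g$ on the unit disc has $\MT<\infty$ precisely when $g\le c\,g_h$ for some $c$, where $g_h$ is the hyperbolic metric. With Tintarev they extended this to the unit ball of $\R^n$ \cite{MST}. On a general domain of $\R^n$ with the Euclidean metric, Battaglia and Mancini \cite{BM} showed that $\MT<\infty$ is equivalent to
\[
\lambda_1(M,g):=\inf\Big\{\int_M|\nabla u|^ndV_g:\ u\in\Lip(M),\ \int_M|u|^ndV_g=1\Big\}>0 .
\]
Fontana, Morpurgo and Qin \cite{FMQ} carried this over to manifolds on which a local form of \eqref{MT} is assumed. Sufficient conditions of isoperimetric type are due to Bronstein \cite{B1,B2}.

Our aim is a pointwise criterion like the one in \cite{MS}, valid for all conformal metrics on all domains. For $u\in\Lip(M)$ and $K\subset M$ compact, put
\begin{gather*}
E(u)=\frac1\omega\int_M(|\nabla u|^n+W|u|^n)\,dV_g,\\
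\capa K=\inf\{E(u):u\ge1\text{ on }K\},\qquad L(K)=(\capa K)^{-\frac1{n-1}} .
\end{gather*}
The \emph{Robin function} and the \emph{capacity metric} are
\[
R_g(x)=\limsup_{\eps\to0}\big[L(\bar B_g(x,\eps))+\log\eps\big],\qquad g_M=e^{-2R_g}g .
\]
If $g$ is replaced by $\rho^2g$ and the measure $W\,dV_g$ is kept fixed, then $E$ is unchanged and $R_g$ becomes $R_g+\log\rho$. So $g_M$ is unchanged. For $W=0$ it depends only on the conformal class, and on the unit ball it equals $g_h/4$. For $n=2$ and $W=0$, it is classical that $R_g(x)=\lim_{y\to x}[G_x(y)+\log d_g(x,y)]$, where $G_x$ is the minimal positive solution of $-\Delta G_x=2\pi\delta_x$. On a plane domain $\Omega$ with the Euclidean metric, $r_\Omega=e^{R}$ is the harmonic radius, whose role in the concentration analysis of \eqref{MT} is known from Flucher's work \cite{Fl}.

\begin{teor}\label{main}
Let $(X,g_0)$ be a complete $n$-manifold with $\Ric\ge-(n-1)k^2$, $k\ge0$. Let $M\subset X$ be open and let $g$ be a metric on $M$ conformal to $g_0$. Set $A=0$ if $k=0$, and otherwise
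\[
A=k^n\min\Big\{V_{g_0}(M),\ \sup_{E(u)\le1}\int_M|u|^ndV_{g_0}\Big\}.
\]
If $A<\infty$, then
\begin{equation}\label{two}
\frac\omega n\,\sup_Me^{nR_g}\ \le\ \MT(M,g,W)\ \le\ C_n(1+A)\,\sup_Me^{nR_g},
\end{equation}
with $C_n$ depending only on $n$. In particular, \eqref{MT} holds if and only if $g\le c\,g_M$ for some constant $c$.
\end{teor}

The condition $A<\infty$ is automatic when $X$ is closed or has $\Ric\ge0$. Nothing is assumed about the topology or the boundary of $M$. The theorems of \cite{MS,MST} correspond to a ball in $X=\R^n$. For every plane domain $\Omega$ having a Green function we obtain, with an absolute constant,
\[
\int_\Omega|\nabla u|^2dx\le1\quad\Rightarrow\quad\int_\Omega\big(e^{4\pi u^2}-1\big)\frac{dx}{r_\Omega^2}\le C .
\]
The Poincar\'e metric of $\Omega$ cannot take the place of $g_\Omega$: the punctured disc has the same capacity metric as the disc, while its Poincar\'e metric blows up at the puncture.

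In dimension two we can treat all surfaces.

\begin{teor}\label{surf}
Let $(M,g)$ be a connected surface and let $W=0$.

(i) If $M$ is orientable and has finite genus $\gamma$, then, with an absolute constant $C$,
\[
\pi\sup_Me^{2R_g}\le\MT(M,g)\le C(1+\gamma)\sup_Me^{2R_g}.
\]
(ii) Whatever the topology, $\MT(M,g)<\infty$ if and only if $\lambda_1(M,g)>0$ and
\begin{equation}\label{green}
\sup_{x\in M}\ \sup_{t\ge1}\ e^{2t}\,V_g(\{G_x>t\})<\infty .
\end{equation}
\end{teor}

\begin{rmk}\label{sharp}
Part (i) is optimal in two respects, as shown in the Appendix. The factor $1+\gamma$ has the right order of growth. Moreover, there is a surface of infinite genus with $g\le c\,g_M$ and $\lambda_1>0$ on which \eqref{MT} fails.
\end{rmk}

Consider next a complete manifold with Ricci curvature bounded below, and a constant $W>0$. Krist\'aly \cite{K} showed that \eqref{MT} holds with \emph{some} exponent in place of $\alpha_n$ exactly when unit balls do not collapse. The critical exponent has been reached under a positive lower bound on the injectivity radius, by Li and Lu \cite{LL} and by Morpurgo and Qin \cite{MQ}. Theorem \ref{main} leads to the exact condition. Let
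\[
D(x):=\int_0^1\Big(1-\frac{V_g(B(x,r))}{\omega r^n/n}\Big)\frac{dr}r .
\]

\begin{teor}\label{dini}
Let $(M,g)$ be complete, with Ricci curvature bounded below, and let $\tau\ge0$ be a constant. Then
\[
\MT(M,g,\tau)<\infty\quad\Leftrightarrow\quad\sup_MD<\infty\ \text{ and }\ \tau+\lambda_1(M,g)>0 .
\]
\end{teor}

If the injectivity radius is positive, the harmonic charts of Anderson and Cheeger \cite{AC} show that the bracket in $D(x)$ is $O(r^{1/2})$ uniformly in $x$. So Theorem \ref{dini} contains the first order inequality of \cite{LL,MQ}.

\section{Proof of the main results}\label{proofs}

In this section $C$ denotes constants depending only on $n$. After multiplying $u$ by $\omega^{1/n}$, the quantity $\MT$ becomes the supremum of $\int\Phi(n|u|^{n'})dV_g$ over $E(u)\le1$. Two immediate consequences of the definitions are
\begin{gather}
(n-1)L(K)=\sup\{nt-E(u):\ t\ge0,\ u\ge0,\ u\ge t\text{ on }K\},\label{leg}\\
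E(\min(u,a))+E((u-a)_+)\le E(u)\qquad(u\ge0,\ a\ge0).\label{super}
\end{gather}

\textbf{Proof of Theorem \ref{main}: the lower bound.} Let
\[
I:=\sup\{V_g(K)\,\Phi(nL(K)):\ K\subset M\text{ compact},\ V_g(K)>0\}.
\]
Testing with multiples of functions $u\ge1$ on $K$ gives $I\le\MT$. Take $K=\bar B_g(x,\eps)$, whose volume is $(1+o(1))\,\omega\eps^n/n$. Letting $\eps\to0$ we find $I\ge\frac\omega ne^{nR_g(x)}$. \qed

For the upper bound we first check that $I$ controls $\MT$. Criteria of this type go back to Maz'ya \cite{Ma}. We include a proof which allows for the potential; the counting in it is modelled on the Garsia--Adams proof of Moser's lemma \cite{A}.

\begin{lem}\label{isocap}
On any Riemannian manifold, $I\le\MT(M,g,W)\le CI$.
\end{lem}

\begin{proof}
Assume $I<\infty$. Then $V_g(K)\le CI\capa K$ for all $K$, and $V_g(K)\le CIe^{-nL(K)}$ if $L(K)\ge1$. Let $u\ge0$ and $E(u)\le1$. By \eqref{super},
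\[
\int_Mu^ndV_g\le C\sum_{l\in\Z}2^{ln}V_g(\{u\ge2^{l+1}\})\le CI\sum_{l\in\Z}E\big(\min((u-2^l)_+,2^l)\big)\le CI .
\]
This bounds the integral of $\Phi(nu^{n'})$ over $\{u<1\}$. For integers $i\ge1$ put $t_i=i^{1/n'}$ and $L_i=L(\{u\ge t_i\})$. Then $L_i\ge i$ and
\[
\int_{\{u\ge1\}}e^{nu^{n'}}dV_g\le CI\sum_{i\ge1}e^{-n(L_i-i)} .
\]
It therefore suffices to show that, for each $\lambda\ge1$, at most $C\lambda$ indices satisfy $L_i\le i+\lambda$.

Let $j>i\ge\lambda$ be two such indices, and put $a=\min(u,t_i)$, $b=u-a$. We have $E(a)\ge t_i^nL_i^{1-n}\ge1-(n-1)\lambda/i$. The binomial formula gives
\[
E(a+2b)-E(a)\le2^n\big(E(u)-E(a)\big),
\]
so $E(a+2b)\le1+C\lambda/i$. Since $a+2b\ge2t_j-t_i$ on $\{u\ge t_j\}$,
\[
\Big(2-\frac{t_i}{t_j}\Big)^n\le\Big(\frac{L_j}j\Big)^{n-1}E(a+2b)\le1+\frac{C\lambda}i .
\]
As $t_i/t_j\le\sqrt{i/j}\le\frac12(1+i/j)$, we deduce $(j-i)/j\le C_1\lambda/i$ for some $C_1=C_1(n)\ge1$. If $i\ge2C_1\lambda$, this forces $j\le2i$ and then $j-i\le2C_1\lambda$. Hence there are at most $4C_1\lambda+1$ such indices.
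\end{proof}

The main work is to bound $I$ by the Robin function. In the next three statements $X$ is complete with $\Ric\ge-(n-1)$, the set $M\subset X$ is open, and $g=g_0$. We write $R=R_{g_0}$ and $|\cdot|$ for the volume. Balls are open balls of $X$, and functions in $\Lip(M)$ are extended by zero.

We use two standard facts. By the Bishop--Gromov theorem \cite{Ch}, the Jacobian of polar coordinates at $x$, divided by $\sinh^{n-1}r$, is nonincreasing along each geodesic from $x$ up to the cut point. Hence
\begin{equation}\label{bishop}
\int_Xf(d(x,\cdot))\,dV\le\omega\int_0^\infty f(r)\sinh^{n-1}r\,dr\qquad(f\ge0),
\end{equation}
and the ratio $\Theta_x(r)=|B(x,r)|\big/\big(\omega\int_0^r\sinh^{n-1}\big)\le1$ is nonincreasing. Secondly, if $B$ is a ball of radius $r\le1$, $1\le p<n$ and $q=\frac{np}{n-p}$, then every Lipschitz function $f$ satisfies the Sobolev--Poincar\'e inequality \cite{MSC,HK}
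\begin{equation}\label{SP}
\Big(\fint_B|f-f_B|^q\Big)^{1/q}\le C(n,p)\,r\Big(\fint_B|\nabla f|^p\Big)^{1/p},\qquad f_B=\fint_Bf .
\end{equation}

For a ball $B$ of radius $r\le1$, the size in $B$ of $X\setminus M$ and of the potential is measured by
\[
\kappa(B)=\inf\Big\{\int_B\big(|\nabla\phi|^n+r^{-n}(1-\phi)^n+W\phi^n\big)dV:\ \phi\in\Lip(M),\ 0\le\phi\le1\Big\}.
\]
Taking $\phi=0$ shows that $\kappa(B)\le r^{-n}|B|\le C$. Put $r_j=2^{-j}$.

\begin{lem}\label{point}
For every $x\in M$,
\[
e^{-nR(x)}\le C\Big(1+\sup_{j\ge1}r_j^{-n}\kappa(B(x,r_j))^3\Big).
\]
\end{lem}

\begin{proof}
Call the bracket $H$. It is finite, because for large $j$ we may take $\phi=1$ on $B(x,r_j)$, at a cost $O(r_j^n)$. Let $i\ge1$ be the least integer with $r_i^{-n}\ge H$. Then $r_i^{-n}\le2^nH$, and $\kappa(B(x,r_j))\le2^{-n(j-i)/3}$ for $j\ge i$. For these $j$ choose competitors $\phi_j$ of cost at most $2\cdot2^{-n(j-i)/3}$, with $\phi_j=1$ on $B(x,r_j)$ when $j$ is large.

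Let $d=d(x,\cdot)$ and $\rho=r_{i+1}$. On each shell $S_j=\{r_{j+1}\le d<r_j\}$, $j>i$, set
\[
\phi=\eta\,\phi_{j-1}+(1-\eta)\phi_j,\qquad\eta=d/r_{j+1}-1 .
\]
This defines a Lipschitz function on $B(x,\rho)$, with values in $[0,1]$ and equal to $1$ near $x$. The choice of the $\phi_j$ gives
\[
\int_{S_j}(|\nabla\phi|^n+W\phi^n)\,dV\le C\,2^{-n(j-i)/3}.
\]
For small $\eps$, let $t=\log(\rho/\eps)$ and $w=\min(\log_+(\rho/d),t)$. Then $\phi w\in\Lip(M)$ equals $t$ on $\bar B(x,\eps)$. On $S_j$ we have $w\le j-i$, $\|\nabla w\|_{L^n(S_j)}\le C$ and $|\nabla(\phi w)|\le|\nabla w|+w|\nabla\phi|$. Minkowski's inequality on each shell and \eqref{bishop} yield
\[
E(\phi w)\le\frac1\omega\int_X|\nabla w|^ndV+C\sum_{j>i}(j-i)^n2^{-(j-i)/3}\le t+C .
\]
By \eqref{leg}, $L(\bar B(x,\eps))\ge t-C$. Thus $R(x)\ge\log\rho-C$, and $\rho^{-n}\le4^nH$.
\end{proof}

For $j\ge0$ fix a maximal $r_{j+1}$-separated subset of $X$, and let $\mathcal B_j$ be the family of balls of radius $r_j$ centred at its points.

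\begin{lem}\label{count}
For every compact $K\subset M$,
\[
\sum_{j\ge0}\ \sum_{B\in\mathcal B_j}\kappa(B)^3\,\frac{|K\cap B|}{|B|}\le C\capa K .
\]
\end{lem}

\begin{proof}
Take $v\in\Lip(M)$ with $0\le v\le1$ and $v=1$ on $K$, and let $\sigma$ be the measure $(|\nabla v|^n+Wv^n)dV$. Put $\theta(B)=|K\cap B|/|B|$ and $\delta(B)=\kappa(B)\theta(B)^{1/3}\le C$. We must show that $\sum\delta(B)^3\le C\sigma(X)$.

\emph{Step 1.} Let $B$ have radius $r\le1$, let $T\ge1$, and let $B'=B(y,2^{-T}r)$ with $y\in X$ arbitrary. We claim that
\begin{equation}\label{hole}
\delta(B)\le C_0\big(\sigma(B\setminus B')+1/T\big),\qquad C_0=C_0(n).
\end{equation}
Let $B''=B(y,2^{-T/2}r)$. If $|K\cap B|\le2|B''|$, then
\[
\delta(B)^3\le Cr^{-n}|B|\,\theta(B)\le Cr^{-n}|B''|\le C2^{-nT/2},
\]
which implies \eqref{hole}. Otherwise let $\zeta$ be $0$ on $B'$, $1$ outside $B''$, and affine in $\log d(y,\cdot)$ in between. By \eqref{bishop}, $\int|\nabla\zeta|^n\le CT^{1-n}\le C/T$. So $\phi=v\zeta$ satisfies
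\[
\int_B(|\nabla\phi|^n+W\phi^n)\,dV\le C\big(\sigma(B\setminus B')+1/T\big).
\]
Moreover $\phi=1$ on a subset of $B$ of measure at least $\theta(B)|B|/2$, whence
\[
|1-\phi_B|^{3n}\le\frac2{\theta(B)}\fint_B|\phi-\phi_B|^{3n}.
\]
Now \eqref{SP} with $p=3n/4$, $q=3n$, and H\"older's inequality give
\[
r^{-n}\int_B(1-\phi)^n\,dV\le C\,\theta(B)^{-1/3}\int_B|\nabla\phi|^n\,dV .
\]
Using $\phi$ in the definition of $\kappa(B)$ proves \eqref{hole}.

\emph{Step 2.} Fix $0<\delta\le C$, and call $B$ \emph{heavy} if $\delta(B)>\delta$. Put $T=\lceil2C_0/\delta\rceil$ and $s=\delta/(4C_0)$. By \eqref{hole}, a heavy ball of radius $r$ satisfies
\begin{equation}\label{spread}
\sigma(B\setminus B')>2s\quad\text{for every ball $B'$ of radius }2^{-T}r .
\end{equation}
To count heavy balls, consider the covering cost
\[
S(r)=\inf\Big\{Ns+\sigma\Big(X\setminus\bigcup_{l=1}^NB(y_l,r)\Big):\ N\ge0,\ y_1,\dots,y_N\in X\Big\}.
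\]
It is nonincreasing in $r$, and $0\le S\le\sigma(X)$. Suppose that $B(z_1,r),\dots,B(z_m,r)$ are heavy and that their centres are $4r$-separated. We claim that
\begin{equation}\label{drop}
S(2r)\le S(2^{-T}r)-ms .
\end{equation}
Start with any finite family of balls of radius $2^{-T}r$. Each of them meets at most one $B(z_a,r)$, and it is then contained in $B(z_a,2r)$. For each $a$, discard the members which meet $B(z_a,r)$ and add $B(z_a,2r)$. No covered point becomes uncovered. If at least two members were discarded, $N$ drops by at least one. If at most one was discarded, $N$ grows by at most one, while by \eqref{spread} the uncovered mass inside $B(z_a,r)$ drops by more than $2s$. In both cases the cost drops by at least $s$. Enlarging the remaining balls to radius $2r$, we obtain \eqref{drop}.

By the monotonicity of $\Theta_x$, each centre in $\mathcal B_j$ has at most $C$ others within distance $4r_j$. Hence a fraction at least $1/C$ of the heavy balls of $\mathcal B_j$ have $4r_j$-separated centres. So the total number of heavy balls is at most
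\[
\frac Cs\sum_{j\ge0}\big(S(r_{j+T})-S(r_{j-1})\big)\le\frac{C(T+1)}s\,\sigma(X)\le C\delta^{-2}\sigma(X).
\]
Multiplying by $3\delta^2$ and integrating over $0<\delta\le C$ completes the proof.
\end{proof}

Let $d\mu=e^{-nR}dV$ be the volume of the capacity metric. The function $R$ is Borel, since $L(\bar B(x,\eps))$ is lower semicontinuous in $x$ and monotone in $\eps$.

\begin{pro}\label{key}
Let $K\subset M$ be compact and $L=L(K)$. Then
\begin{align}
\mu(K)&\le C\,(|K|+\capa K),\label{hardy}\\
\mu(K)&\le C\,(|K|+1)\,e^{-nL}\qquad\text{if }3\le L<\infty.\label{expo}
\end{align}
\end{pro}

\begin{proof}
Each ball $B(x,r_{j+1})$ lies in some $B\in\mathcal B_j$, and then $\kappa(B(x,r_{j+1}))\le2^n\kappa(B)$. Since $r_j^{-n}\le C/|B|$, Lemma \ref{point} gives
\[
e^{-nR}\le C+C\sum_{j\ge0}\sum_{B\in\mathcal B_j}\kappa(B)^3\,\frac{\mathbf 1_B}{|B|}.
\]
Integrating over $K$ and applying Lemma \ref{count} proves \eqref{hardy}.

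We deduce \eqref{expo} by applying \eqref{hardy} in a smaller open set, following the idea of Gr\"otzsch's superadditivity of moduli. Choose $U\in\Lip(M)$ with $0\le U\le L$, $U=L$ on $K$ and $E(U)\le L+1$. Set
\[
a=L-2,\qquad M'=\{U>a\},\qquad W'=2^na^{n-1}W,
\]
and use primes for the quantities attached to $(M',W')$. From $a^n\int_{M'}W\le\omega(L+1)$ we get $\int_{M'}W'\le C$. Also $E(\min(U,L-1))\ge(L-1)^nL^{1-n}\ge L-n$. By \eqref{super}, the function $v=(U-L+1)_+\in\Lip(M')$ has $E(v)\le n+1$. Since $0\le v\le1$ and $v=1$ on $K$, it follows that $\capa'K\le C$. Therefore \eqref{hardy} gives $\mu'(K)\le C(|K|+1)$.

It remains to show that $R\ge R'+L-C$ on $M'$. Let $0\le w\in\Lip(M')$ satisfy $w\ge t$ on $\bar B(x,\eps)\subset M'$, and put $f=\min(U,a)+w$. Since $a\ge1$, we have $(a+w)^n-a^n\le2^na^{n-1}(1+w^n)$, and thus
\[
E(f)\le E(U)+E'(w)+\frac1\omega\int_{M'}W'\le L+E'(w)+C .
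\]
As $f\ge a+t$ on $\bar B(x,\eps)$, formula \eqref{leg} yields $L(\bar B(x,\eps))\ge L'(\bar B(x,\eps))+L-C$. Now add $\log\eps$ and let $\eps\to0$.
\end{proof}

\begin{rmk}
Estimate \eqref{hardy} is the capacitary form of a Hardy inequality with weight $e^{-nR}$. Hardy inequalities on arbitrary Euclidean open sets, with other weights built from capacity, were recently obtained in \cite{CX,H}. They are not used here.
\end{rmk}

\textbf{Proof of Theorem \ref{main}: the upper bound.} Assume $Q:=\sup e^{nR_g}<\infty$. Adding a positive constant to $W$ increases neither $Q$ nor $A$, and for each fixed test function this constant can be sent to $0$ at the end. So we may assume $W>0$, and then $L(K)<\infty$ whenever $K$ has positive volume.

Pass from $g$ to $g_0$, keeping $W\,dV_g$ fixed. The measure $\mu=e^{-nR_g}dV_g$ is unchanged, and $V_g\le Q\mu$. Applying Proposition \ref{key} to the metric $k^2g_0$, we get \eqref{hardy} and \eqref{expo} with $k^nV_{g_0}(K)$ in place of $|K|$. For $k=0$ the same follows by letting $k\downarrow0$. By the definition of $A$,
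\[
k^nV_{g_0}(K)\le A\max(1,\capa K).
\]
If $L(K)\ge3$, then \eqref{expo} gives $\mu(K)\Phi(nL(K))\le C(1+A)$. If $L(K)<3$, then $\capa K\ge3^{1-n}$ and $\Phi(nL(K))\le C/\capa K$, so \eqref{hardy} gives the same bound. Hence $I\le C(1+A)Q$, and Lemma \ref{isocap} concludes the proof. \qed

\textbf{Proof of Theorem \ref{surf}.} (i) A Riemann surface of finite genus $\gamma$ embeds conformally in a closed Riemann surface $X$ of the same genus \cite{Bo}. Give $X$ a conformal metric of constant curvature. If $\gamma\le1$ we can take $k=0$. If $\gamma\ge2$ we take curvature $-1$, and then $A\le4\pi(\gamma-1)$ by the Gauss--Bonnet formula. Now apply Theorem \ref{main}.

(ii) For the Green function of a relatively compact smooth subdomain, the flux through each regular level set is $2\pi$. By exhaustion, whenever $G$ exists we have, for $0\le a<b$, $t>0$ and $K$ compact,
\begin{equation}\label{flux}
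\int_{\{a<G_x<b\}}|\nabla G_x|^2dV_g\le2\pi(b-a),\qquad K\subset\{G_x>t\}\ \Rightarrow\ L(K)\ge t .
\end{equation}
Suppose that $\MT<\infty$. Then $\lambda_1>0$, so $G$ exists. From $I\le\MT$ and \eqref{flux} we get $(e^{2t}-1)V_g(\{G_x>t\})\le\MT$, which gives \eqref{green}.

Conversely, let $\lambda_1>0$ and let the supremum $P$ in \eqref{green} be finite. Let $\nu$ be the normalized volume on a compact set $K$ of positive volume. If $u\ge1$ on $K$, then $1\le(\int u\,d\nu)^2\le E(u)\iint G\,d\nu\,d\nu$. Hence, for every $t\ge1$,
\[
L(K)\le\sup_x\int G_x\,d\nu\le t+\frac1{V_g(K)}\int_t^\infty Pe^{-2s}ds .
\]
If $L(K)\ge2$, the choice $t=L(K)-1$ gives $V_g(K)\le CPe^{-2L(K)}$. If $L(K)<2$, we use $V_g(K)\le2\pi/(\lambda_1L(K))$. So $I<\infty$, and Lemma \ref{isocap} applies. \qed

\section{Application to complete manifolds}

By Theorem \ref{main}, the proof of Theorem \ref{dini} comes down to comparing $R$ with $D$. We keep the setting and the notation introduced before Lemma \ref{point}, and take $W\equiv\tau$.

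\begin{lem}\label{upper}
Given $D_0$, there is $\bar\rho=\bar\rho(n,D_0)\in(0,\frac14)$ with the following property. Let $x\in M$ and $D(x)\le D_0$. Then $\Theta_x\ge\frac12$ on $(0,\bar\rho]$. If moreover $\rho\le\bar\rho$, $\bar B(x,\rho)\subset M$ and $\capa\bar B(x,\rho^2/2)\ge a>0$, then $R(x)\le C(n,D_0,\rho,a)$.
\end{lem}

\begin{proof}
Here constants may depend on $n,D_0,\rho,a$. Write $d=d(x,\cdot)$ and $\Theta=\Theta_x$. The volume ratio in $D(x)$ differs from $\Theta(r)$ by $O(r^2)$, so
\[
\int_0^1(1-\Theta(r))\frac{dr}r\le D_1
\]
for some $D_1=D_1(n,D_0)\ge1$. Since $1-\Theta$ is nonnegative and nondecreasing, we get $(1-\Theta(r))\log\frac1r\le D_1$. We can thus take $\bar\rho=e^{-2D_1}$.

Given $\eps<\rho^2$, choose radii $s_0\in(\rho^2,\rho]$ and $s_{j+1}=s_j^2$ such that $s_J=\eps$ for some $J$. Put $B_j=B(x,s_j)$ and $\eta_j=1-\Theta(s_j)+s_j^2$. Integrating $(1-\Theta)/r$ over the disjoint intervals $(s_j,\sqrt{s_j})$, we see that
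\begin{equation}\label{eta}
\sum_j\eta_j\log\frac1{s_j}\le C,\qquad\text{and in particular}\quad\eta_j\le C2^{-j}.
\end{equation}
Let $u\in\Lip(M)$ and let $u_j$ be its mean on $B_j$.

\emph{Step 1: from $u_j$ to $u_{j+1}$.} For $s\le s_j$, contract $B_j$ by the factor $s/s_j$ along minimizing geodesics from $x$. Off the cut locus this map is injective, and by the Bishop--Gromov theorem its Jacobian is at least $(s/s_j)^n(s_j/\sinh s_j)^{n-1}$. So the image $\nu_s$ of the normalized volume of $B_j$ satisfies
\begin{equation}\label{dens}
\nu_s\le(1+C\eta_j)\,\frac n{\omega s^n}\,\mathbf 1_{B(x,s)}\,dV .
\end{equation}
As $s$ varies, a point at distance $d$ moves with speed $d/s$. Therefore
\begin{gather*}
\Big|u_j-\int u\,d\nu_{s_{j+1}}\Big|\le(1+C\eta_j)\int|\nabla u|\,\frac{p_j(d)}{\omega d^{n-1}}\,dV,\\
p_j(r):=r^n\int_{s_{j+1}}^{s_j}\mathbf 1_{\{s>r\}}\,\frac{n\,ds}{s^{n+1}} .
\end{gather*}
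Note that $\sum_{j<J}p_j(r)\le\min(1,r/\eps)^n$ and $\int_0^1p_j(r)\frac{dr}r=\log\frac1{s_j}$.

Let $h$ be the density of $\nu_{s_{j+1}}$ with respect to the normalized volume of $B_{j+1}$. It has mean $1$, and $0\le h\le1+C\eta_j$ by \eqref{dens} and \eqref{bishop}. Hence $\fint|h-1|^n\le C\fint(h-1)_+\le C\eta_j$. By H\"older's inequality and \eqref{SP} with $p=1$,
\[
\Big|\int u\,d\nu_{s_{j+1}}-u_{j+1}\Big|=\Big|\fint_{B_{j+1}}(u-u_{j+1})(h-1)\Big|\le C\eta_j^{1/n}s_{j+1}^{1-n}\int_{B_{j+1}}|\nabla u|\,dV .
\]

\emph{Step 2: summation.} Adding these estimates for $j<J$ gives
\[
|u_J-u_0|\le\frac1\omega\int_{B_0}|\nabla u|\,\frac{b(d)}{d^{n-1}}\,dV,\qquad b(r)=\min(1,r/\eps)^n+\beta(r),
\]
where
\[
\beta(r)=C\sum_{j<J}\Big[\eta_jp_j(r)+\eta_j^{1/n}(r/s_{j+1})^{n-1}\mathbf 1_{\{r<s_{j+1}\}}\Big].
\]
By \eqref{eta}, $\beta\le C$ and $\int_0^1\beta(r)\frac{dr}r\le C$. In particular $b^{n'}\le\min(1,r/\eps)^n+C\beta$. For $d\le1$, Young's inequality reads
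\[
n|\nabla u|\,b\,d^{1-n}\le(1-d/2)|\nabla u|^n+(n-1)(1+d)\,b^{n'}d^{-n}.
\]
Together with \eqref{bishop}, this gives
\begin{equation}\label{inner}
n|u_J-u_0|\le\frac1\omega\int_{B_0}(1-d/2)|\nabla u|^ndV+(n-1)\log\frac1\eps+C .
\end{equation}

\emph{Step 3: the mean $u_0$.} Let $\chi=\min(1,(2-2d/s_0)_+)$. The function $\tilde u=u+\chi(u_0-u)$ belongs to $\Lip(M)$ and equals $u_0$ on $\bar B(x,\rho^2/2)$. Thus
\[
a|u_0|^n\le E(\tilde u)\le C\int_{\{d\ge s_0/2\}}|\nabla u|^n+C\int_{B_0}|u-u_0|^n+C\tau\int_M|u|^n .
\]
By \eqref{SP} with $p=n/2$ and the Cauchy--Schwarz inequality,
\[
\int_{B_0}|u-u_0|^n\le C\Big(\int_{B_0}|\nabla u|^{n/2}\Big)^2\le C\int_{B_0}d\,|\nabla u|^n .
\]
Using Young's inequality once more, we arrive at
\[
n|u_0|\le C+\frac1{2\omega}\int_M\big(\min(d,1)|\nabla u|^n+\tau|u|^n\big)dV .
\]
Add this to \eqref{inner}. If $u\ge t$ on $\bar B(x,\eps)$, we obtain $nt-E(u)\le(n-1)\log\frac1\eps+C$. By \eqref{leg}, $R(x)\le C$.
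\end{proof}

\textbf{Proof of Theorem \ref{dini}.} Rescaling $g$ multiplies $\tau$ and $\lambda_1$ by a positive constant and changes $D$ by a bounded amount. So we may assume $\Ric\ge-(n-1)$, and we take $X=M$.

Suppose that $\MT<\infty$. Since $\Phi(t)\ge t^{n-1}/(n-1)!$, we have $\tau+\lambda_1>0$. Also $R$ is bounded above, by the lower bound in \eqref{two}, whose proof used no assumption on $M$. Let $t=\log\frac1\eps$ and $w=\min(\log_+(1/d),t)$. By \eqref{bishop} and Fubini's theorem,
\[
E(w)\le C(n,\tau)+\frac n\omega\int_\eps^1\frac{|B(x,r)|}{r^{n+1}}\,dr=C(n,\tau)+t-D(x)+o(1)
\]
as $\eps\to0$. Then \eqref{leg} gives $(n-1)R(x)\ge D(x)-C(n,\tau)$, so $\sup D<\infty$.

Conversely, let $D\le D_0$ and $\tau+\lambda_1>0$. Then $A\le\omega/(\tau+\lambda_1)$, and
\[
\capa\bar B(x,\bar\rho^2/2)\ge\frac{\tau+\lambda_1}\omega\,|B(x,\bar\rho^2/2)|
\]
is bounded below independently of $x$, because $\Theta_x(\bar\rho^2/2)\ge\frac12$. Lemma \ref{upper} shows that $R$ is bounded above, and Theorem \ref{main} gives $\MT<\infty$. \qed

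\section{Appendix}

Here are the two examples announced in Remark \ref{sharp}. We take $n=2$ and $W=0$, and $c,C$ denote positive absolute constants.

\textbf{Linear growth in the genus.} For each $\gamma\ge2$ there is a closed hyperbolic surface $(X_\gamma,g_\gamma)$ of genus $\gamma$ whose injectivity radius and first nonzero eigenvalue are at least an absolute constant $c_0>0$. This follows from Mirzakhani's estimates for the systole and the Cheeger constant of random surfaces \cite{Mi}. On these surfaces $D\le D_0$, with $D_0$ absolute. Fix $\rho=\min(\bar\rho,c_0/5)$ and a point $q\in X_\gamma$. For $m=1,2,3,4$ let
\[
Y_\gamma^m=X_\gamma\setminus B(q,m\rho),
\]
and let $M_\gamma^m$ be its interior.

If $x\in M_\gamma^2$, then $\bar B(x,\rho)\subset M_\gamma^1$. A function which vanishes on $B(q,\rho)$ and is at least $1$ on $B(x,\rho^2/2)$ has $L^2$ distance at least $c$ from the constants. By the spectral gap, its energy is bounded below by an absolute constant. So Lemma \ref{upper} applies in $M_\gamma^1$. Since the Robin function increases with the domain,
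\begin{equation}\label{Rb}
\text{the Robin function of }(M_\gamma^2,g_\gamma)\text{ is at most }C .
\end{equation}
On the other hand, $Y_\gamma^4$ has area at least $\gamma$. Its capacity in $M_\gamma^2$ is at most $C$, as a cutoff on the annulus $3\rho<d(q,\cdot)<4\rho$ shows. Hence $\MT(M_\gamma^2,g_\gamma)\ge I\ge c\gamma$, and the factor $1+\gamma$ in Theorem \ref{surf} cannot be replaced by $o(\gamma)$.

\textbf{Infinite genus.} In the unit disc choose small discs $\Delta_\gamma$, $\gamma\ge2$, with disjoint compact closures which accumulate only at one boundary point. Remove each $\Delta_\gamma$, and join $\partial\Delta_\gamma$ to $\partial Y_\gamma^1$ by a flat cylinder $S^1\times[0,\ell_\gamma]$, where $\ell_\gamma\ge1$ will be chosen below. The resulting Riemann surface $M$ has a free boundary arc, hence a Green function. Put $L_\gamma=L(Y_\gamma^2)<\infty$. A test function which is linear on the cylinder shows that $L_\gamma\ge\ell_\gamma$.

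Let $x\in Y_\gamma^3$. We claim that
\begin{equation}\label{Gb}
G_x\le L_\gamma+C\qquad\text{on }\partial Y_\gamma^2 .
\end{equation}
By the minimum principle and \eqref{flux}, the minimum of $G_x$ on $\partial Y_\gamma^2$ is at most $L_\gamma$. Let $y,z\in\partial Y_\gamma^2$ be at distance at most $\rho/2$. Since $G_x$ is harmonic in $B(y,\rho)$, it takes both values $G_x(y)$ and $G_x(z)$ on each circle about $y$ of radius between $\rho/2$ and $\rho$. Its truncation between these two values therefore has Dirichlet integral at least $c|G_x(y)-G_x(z)|^2$. By \eqref{flux}, $|G_x(y)-G_x(z)|\le C$. A bounded number of such steps goes around $\partial Y_\gamma^2$, and \eqref{Gb} follows.

By the maximum principle, on $M_\gamma^2$ the function $G_x$ exceeds the Green function of $M_\gamma^2$ by at most $L_\gamma+C$. In view of \eqref{Rb}, at points $x\in Y_\gamma^3$ we obtain
\[
g_M\ge c\,e^{-2L_\gamma}g_\gamma,\qquad\int_{Y_\gamma^3}G_x\,dV_{g_\gamma}\le C_\gamma(1+L_\gamma),
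\]
where $C_\gamma$ depends only on $(X_\gamma,q)$. Choose $\ell_\gamma$ so large that $C_\gamma(1+\ell)e^{-2\ell}\le2^{-\gamma}$ for all $\ell\ge\ell_\gamma$.

Using a partition of unity with small coefficients, pick a smooth conformal metric $g_*\le g_M$ with $\sup_x\int_MG_x\,dV_{g_*}\le1$. Let $0\le\chi_\gamma\le1$ be smooth, supported in $Y_\gamma^3$ and equal to $1$ on $Y_\gamma^4$, and define
\[
g=g_*+\sum_{\gamma\ge2}e^{-2L_\gamma}\chi_\gamma\,g_\gamma .
\]
Then $g\le Cg_M$. A Green potential is bounded by its supremum on the support of the measure, so $h(x)=\int_MG_x\,dV_g\le2$ on all of $M$. Thus $h>0$ and $-\Delta_gh=2\pi\ge\pi h$, which gives $\lambda_1(M,g)\ge\pi$. Nevertheless, for every $\gamma$,
\[
\MT(M,g)\ge V_g(Y_\gamma^2)\,(e^{2L_\gamma}-1)\ge\gamma\,(1-e^{-2}),
\]
so that $\MT(M,g)=\infty$.

\end{document}
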